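\documentclass[twocolumn,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Hagedorn Temperature and Degrees of Freedom of the Massive Relativistic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chodos-Thorn string in $1+1$ dimensions has only longitudinal oscillations. A semi-classical argument of Dalley assigns them an effective central charge $c=1/2$, whatever the mass $\mu$ of the insertions. Here the states of the quantized model are counted without that approximation. For every $\mu\geq0$, the number of states lighter than $M$ is shown to lie between two constant multiples of $M^{-1/2}\exp(M/T_H)$. The Hagedorn temperature $T_H$ is fixed exactly by the leading eigenvalue of an explicit transfer operator. For massless insertions we prove that $0.515<c<0.523$, so the free-fermion value is close but incorrect. As $\mu$ increases, $c$ falls continuously to zero, between bounds that coincide asymptotically. Consequences for the interpretation of large-$N_c$ lattice data are discussed.
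\end{abstract}

\maketitle

\section{Introduction}

The Hagedorn temperature of a string measures how many degrees of freedom it carries. For a free string of tension $\sigma$, it is convenient to trade $T_H$ for an effective central charge $c$, defined by
\be
T_H=\sqrt{\frac{3\sigma}{\pi c}}\ .
\label{cdef}
\eq
Transverse oscillations in $D$ dimensions give $c=D-2$. Dalley \cite{dalley} inferred from large-$N_c$ lattice data that the QCD string has an excess of roughly $1/2$, and attributed it to longitudinal modes. In support, he examined the Chodos-Thorn string \cite{chodos}, which carries point masses $\mu$, in two dimensions. Its semi-classical levels \cite{bardeen} turned out to be those of a free Majorana fermion, for which $c=1/2$.

Related counts have been made in two-dimensional gauge theory with adjoint matter. The approximation used in ref.~\cite{dalley} goes back to 't Hooft \cite{hooft} and Kutasov \cite{kutasov}, and has since been developed into a basis of asymptotic wavefunctions by Trittmann \cite{trittmann}. Hagedorn temperatures have been estimated from numerical spectra \cite{bdk}, and from dispersion relations with assumptions on matrix elements \cite{kogan}. The limit of static charges is exactly solvable \cite{stz}. Donahue and Dubovsky have shown that the massless long string is classically integrable, and have given it a different quantization designed to keep that property \cite{zigzag}. To our knowledge, the Hagedorn temperature of the lightcone Hamiltonian studied in ref.~\cite{dalley} has not been determined at any finite mass.

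In the first part of this paper it is determined for all masses. Let ${\cal N}(M)$ be the number of states of mass at most $M$, with any number of insertions. We prove that, for every $\mu\geq0$, there are positive constants $C_1,C_2$ such that
\be
C_1\,\frac{e^{M/T_H}}{\sqrt M}\leq{\cal N}(M)\leq C_2\,\frac{e^{M/T_H}}{\sqrt M}
\label{main1}
\eq
for all large $M$. The temperature $T_H$ is the unique solution of an eigenvalue equation, eq.~(\ref{exact}) below. The resulting function $c(\mu)$ is continuous and strictly decreasing, and tends to zero like $\mu^{-2}\ln^2\mu$.

The second part treats the massless limit, where the semi-classical count has its best chance. We prove that
\be
0.515<c(0)<0.523\ .
\label{main2}
\eq
This gives $c(0)=0.52$ to two decimal places and excludes $1/2$. The lower bound also holds for the other operator ordering that appears in ref.~\cite{dalley}. All numerical values come from closed formulas.

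\section{The massive string in two dimensions}

\subsection{Spectral problem}

An open string with $k\geq1$ links has $k-1$ interior insertions and one at each end. Its lightcone Hamiltonian is \cite{bardeen}
\be
P^-=\sum_{j=0}^{k}\frac{\mu^2}{2P_j^+}+\sigma\sum_{j=1}^{k}|X^-_{j-1}-X^-_j|\ .
\eq
Introduce momentum fractions $x_j=P_j^+/P^+$ and their partial sums $u_j=x_0+\dots+x_{j-1}$. These range over the simplex
\be
\Delta_k:\quad 0=u_0<u_1<\dots<u_k<u_{k+1}=1\ .
\eq
Up to a sign, $P^+(X^-_{j-1}-X^-_j)$ is the variable $p_j=-i\partial/\partial u_j$ conjugate to $u_j$. Thus $M^2=2P^+P^-=2\sigma H_k$, with
\be
H_k=\sum_{j=1}^k|p_j|+\sum_{j=0}^k\frac{a}{u_{j+1}-u_j}\ ,\quad a=\frac{\mu^2}{2\sigma}\ .
\label{ham}
\eq
Here
\be
|p_j|\,\phi(u)=\frac1\pi\,{\rm P}\!\!\int_{-\infty}^\infty\frac{dz}{z^2}\,[\phi(u)-\phi(u+ze_j)]\ ,
\label{kernel}
\eq
where $e_j$ is the $j$th unit vector. The wavefunction $\phi$ vanishes outside $\Delta_k$, since lightcone momenta are positive. To be precise, $H_k$ is the Friedrichs extension of (\ref{ham}) from smooth functions of compact support in $\Delta_k$.

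For $k=1$ this is 't Hooft's equation with renormalized mass $\mu$ \cite{hooft,bars}. The kernel (\ref{kernel}) is the one from which the asymptotic spectrum is derived in ref.~\cite{dalley}. As in that paper, all sectors $k\geq1$ and both parities are counted.

\subsection{Why large $M$ is not semi-classical}

The semi-classical levels of ref.~\cite{dalley} are
\be
M^2=2\pi\sigma(n_1+\dots+n_k)\ ,\quad 0<n_1<\dots<n_k\ ,
\label{sc}
\eq
with integer $n_j$. They are derived for large $M$ at fixed $k$. However, a typical partition of $n$ into distinct parts has of order $\sqrt n$ parts \cite{erdos}. The states that dominate the count therefore have $k\propto M$, and the energy per link stays of order $\sqrt\sigma$.

Two effects are then as large as those retained. The mass term in (\ref{ham}) is at least $a(k+1)^2$, which is proportional to $M^2$. The boundary of $\Delta_k$ also matters. Products of sines solve the eigenvalue equation when they are continued periodically outside $\Delta_k$, whereas $\phi$ must be continued by zero. For a non-local kernel these are different problems, even at $\mu=0$. We therefore sum over $k$ before taking $M$ large.

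\section{Longitudinal oscillations at any mass}

\subsection{Transfer operator}

The kernel of $e^{-t|p|}$ is the transition density of the Cauchy process,
\be
p_t(x)=\frac{t}{\pi(x^2+t^2)}\ .
\eq
By the Feynman-Kac formula \cite{fk}, $e^{-tH_k}$ describes $k$ independent Cauchy processes, killed on leaving $\Delta_k$ and weighted by the exponential of minus the time integral of the potential. In a trace, each path returns to its starting point.

Let $\omega(t)$, $0\leq t\leq1$, be a Cauchy bridge, that is, the process conditioned on $\omega(0)=\omega(1)=0$. Its paths are right-continuous with left limits, and hence bounded. We call
\be
\eta(t)=\omega(t)-\int_0^1\omega(t')\,dt'
\eq
a loop. Averages over independent bridges or loops are written $\av{\cdots}$.

Both terms of (\ref{ham}) scale as an inverse length, so $H_k/L$ is the same operator on a simplex of size $L$. Write the $j$th closed path as $v_j+\eta_j(t)$, where $v_j$ is its mean position. The change of variable from initial to mean position has unit Jacobian, and each path carries a factor $p_1(0)=1/\pi$. Therefore
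\be
{\rm Tr}\,e^{-H_k/L}=\int\frac{d^kv}{\pi^k}\Big\langle\prod_{j=0}^kw(v_{j+1}-v_j;\eta_{j+1}-\eta_j)\Big\rangle ,
\label{fk}
\eq
where $v_0=0$, $v_{k+1}=L$, $\eta_0=\eta_{k+1}=0$, and
\begin{align}
w(r;Y)&=\theta\big(r-\ell(Y)\big)\exp\Big[-\int_0^1\frac{a\,dt}{r+Y(t)}\Big]\ ,\\
\ell(Y)&=-\inf_tY(t)\ .
\end{align}
The step function keeps neighbouring paths in order. We call $\ell$ the excluded length. It is non-negative, because $Y$ has zero mean. Since $w\leq1$, the trace is at most $L^k/(\pi^kk!)$. The spectrum is thus discrete, and ${\cal N}(M)$ is finite.

Eq.~(\ref{fk}) describes a one-dimensional gas whose molecules are loops, with interactions only between neighbours. Such gases are solved by working at fixed pressure $s$ \cite{takahashi}. Define the kernel
\be
G_s(\eta,\eta')=\frac1\pi\int_0^\infty dr\,e^{-sr}\,w(r;\eta'-\eta)\ .
\label{G}
\eq
It acts on square-integrable functions of a loop, with pairing $(f,g)=\av{fg}$. Put $b_s(\eta)=G_s(0,\eta)$ and $b'_s(\eta)=G_s(\eta,0)$. For $s>0$ all integrands are non-negative, and (\ref{fk}) gives
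\begin{align}
Z&\equiv\sum_{k\geq1}\int_0^\infty dL\,e^{-sL}\,{\rm Tr}\,e^{-H_k/L}\nonumber\\
&=\pi\sum_{k\geq1}\big(b_s,G_s^{k-1}b'_s\big)\ .
\label{Z1}
\end{align}
Doing the $L$ integral state by state gives instead
\be
Z=\frac{2}{\sigma\beta}\sum_nM_nK_1(\beta M_n)\ ,\quad s=\frac{\sigma\beta^2}{2}\ ,
\label{Z2}
\eq
where $K_1$ is the modified Bessel function. Up to a factor $2\pi/\sigma\beta$, this is the partition function per unit volume of one string at temperature $1/\beta$.

For ${\rm Re}\,s>0$ the kernel is bounded by $1/(\pi\,{\rm Re}\,s)$. Hence $G_s$ is a Hilbert-Schmidt operator, and $G_s,b_s,b'_s$ are analytic in $s$. For real $s$ they are strictly positive. We use Jentzsch's theorem \cite{schaefer}: the spectral radius of a compact integral operator with strictly positive kernel is a positive, algebraically simple eigenvalue, whose left and right eigenfunctions are strictly positive. Call this eigenvalue $\lambda(s)$ and the eigenfunctions $\chi,\psi$, with $(\chi,\psi)=1$. By analytic perturbation theory \cite{kato}, $\lambda$ is analytic near the positive axis, and
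\be
\lambda'(s)=(\chi,\partial_sG_s\,\psi)<0\ .
\eq

To bound $\lambda$, note that for $r>\ell$
\be
\frac1r\leq\int_0^1\frac{dt}{r+Y(t)}\leq\frac1{r-\ell}\ ,
\eq
the first inequality being Jensen's. It follows that
\be
e^{-s\ell(\eta'-\eta)}F(s)\leq G_s(\eta,\eta')\leq F(s)\ ,
\eq
where
\be
F(s)=\frac1\pi\int_0^\infty dr\,e^{-sr-a/r}=\frac{2\mu K_1(\mu\beta)}{\pi\sigma\beta}\ .
\eq
At $\mu=0$, $F=1/\pi s$. Let $\delta=\av{\ell(\eta'-\eta)}$ be the mean excluded length. An independent calculation in Section~\ref{mean} gives
\be
\delta=\frac\pi8+\frac{\ln2}{\pi}=0.61333\ldots\ .
\label{delta}
\eq
Jensen's inequality yields $(1,G_s^n1)\geq F^ne^{-ns\delta}$, while $\|G_s\|\leq F$. Therefore
\be
F(s)\,e^{-s\delta}\leq\lambda(s)\leq F(s)\ .
\label{sandwich}
\eq
In particular, $\lambda$ decreases from $\infty$ to $0$, and there is exactly one $s_H>0$ with
\be
\lambda(s_H)=1\ .
\label{exact}
\eq
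We now show that this equation fixes the Hagedorn temperature, through
\be
T_H=\frac1{\beta_H}=\sqrt{\frac{\sigma}{2s_H}}\ ,\qquad c=\frac{6s_H}{\pi}\ .
\label{TH}
\eq

\subsection{Asymptotic density of states}

For $s>s_H$ the series (\ref{Z1}) converges to $\pi(b_s,(1-G_s)^{-1}b'_s)$. The eigenvalue $\lambda$ is simple and isolated, so in a complex neighbourhood of $s_H$
\be
Z=\frac{\pi\,(b,\psi)(\chi,b')}{|\lambda'(s_H)|\,(s-s_H)}+\mbox{analytic}\ ,
\label{pole}
\eq
with the numerator evaluated at $s_H$. The residue is strictly positive. Hence $Z$ also has a simple pole with positive residue at $\beta=\beta_H$.

The identity $MK_1(\beta M)=\beta\int_M^\infty dE\,e^{-\beta E}\sqrt{E^2-M^2}$ turns (\ref{Z2}) into a Laplace transform,
\begin{align}
Z&=\frac2\sigma\int_0^\infty dE\,e^{-\beta E}A(E)\ ,\\
A(E)&=\sum_{M_n<E}\sqrt{E^2-M_n^2}=\int_0^E\frac{{\cal N}(M)\,M\,dM}{\sqrt{E^2-M^2}}\ .
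\label{A}
\end{align}
We use the finite form of the Wiener-Ikehara theorem, due to Graham and Vaaler \cite{graham}. Let $A\geq0$ be non-decreasing, with a Laplace transform that converges for ${\rm Re}\,\beta>\beta_H>0$. Suppose that, after subtraction of a simple pole at $\beta_H$ with positive residue, the transform extends continuously to a segment of the line ${\rm Re}\,\beta=\beta_H$ centred on $\beta_H$. Then the lower and upper limits of $e^{-\beta_HE}A(E)$ as $E\to\infty$ are positive and finite.

These hypotheses hold by (\ref{pole}), so for large $E$
\be
A_1e^{\beta_HE}\leq A(E)\leq A_2e^{\beta_HE}\ ,\quad A_1>0\ .
\eq
Set $\sigma=1$ for the moment. Since $A(M+1)\geq\sqrt{2M}\,{\cal N}(M)$, the upper bound in (\ref{main1}) follows. After enlarging $C_2$, it holds for all $M>0$.

For the lower bound, split the integral (\ref{A}) at $M=E-R$. Use the upper bound on ${\cal N}$ in the first piece, and its monotonicity in the second. This gives
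\be
A(E)\leq\frac{C_2\,e^{\beta_H(E-R)}}{\beta_H\sqrt R}+\sqrt{2RE}\;{\cal N}(E)\ .
\eq
Fix $R$ so large that the first term is less than $\frac12A_1e^{\beta_HE}$. Then ${\cal N}(E)\geq A_1e^{\beta_HE}/\sqrt{8RE}$ for large $E$. This completes the proof of (\ref{main1}), with $T_H$ given by (\ref{TH}).

\subsection{Dependence on the mass}

By dominated convergence, $G_s$ is continuous in Hilbert-Schmidt norm for $s>0$, $a\geq0$. The same is then true of $\lambda$. The kernel decreases strictly with $a$. So for $a<\tilde a$, with tildes marking quantities evaluated at $\tilde a$,
\be
(\lambda-\tilde\lambda)\,(\chi,\tilde\psi)=\big(\chi,(G_s-\tilde G_s)\tilde\psi\big)>0\ .
\eq
Thus $\lambda$ decreases strictly in both $s$ and $a$. Consequently $c(\mu)$ is continuous and strictly decreasing on $\mu\geq0$.

Eq.~(\ref{sandwich}) provides explicit bounds at every mass:
\be
1\leq\frac{2\mu K_1(\mu\beta_H)}{\pi\sigma\beta_H}\leq e^{\delta\sigma\beta_H^2/2}\ .
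\label{bessel}
\eq
Let $\beta_0$ be the solution of $F=1$. Because $e^xK_1(x)$ is decreasing, $d\ln F/d\beta<-\mu$, and (\ref{bessel}) implies
\be
0\leq\beta_0-\beta_H\leq\frac{\delta\sigma\beta_0^2}{2\mu}\ .
\eq
At large mass, $K_1(x)\sim\sqrt{\pi/2x}\,e^{-x}$ gives $\mu\beta_0\sim\ln(\mu^2/\sigma)$. So $\beta_0$ equals $\beta_H$ up to a relative error of order $(\sigma/\mu^2)\ln(\mu^2/\sigma)$, and
\be
c(\mu)\sim\frac{3\sigma}{\pi\mu^2}\ln^2\frac{\mu^2}{\sigma}\qquad(\mu\to\infty)\ .
\eq
In this limit $F=1$ reads $\sigma\beta=2\sqrt{\mu/2\pi\beta}\,e^{-\beta\mu}$. That is the instability line found by Semenoff, Tirkkonen and Zarembo for static adjoint charges \cite{stz}, which provides a check on our normalization.

\section{The massless limit}

At $\mu=0$ the kernel is simply
\be
G_s(\eta,\eta')=\frac{e^{-s\ell(\eta'-\eta)}}{\pi s}\ .
\label{G0}
\eq
From now on $\ell$ denotes the random variable $\ell(\eta'-\eta)$. Its first two moments will be enough to locate $s_H$.

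\subsection{Mean excluded length}
\label{mean}

Write $\bar t=1-t$ and $x^+=\max(x,0)$. The density of $\omega(t)$ is
\be
\pi p_tp_{\bar t}=\frac{\bar t\,p_t-t\,p_{\bar t}}{\bar t-t}\ ,
\eq
with $t=1/2$ understood as a limit. Its Fourier transform is
\be
f_t(q)=\frac{\bar t\,e^{-t|q|}-t\,e^{-\bar t|q|}}{\bar t-t}\ ,
\eq
and its variance is $t\bar t$. The difference $X=\omega'-\omega$ of two independent bridges is therefore symmetric, with characteristic function $f_t^2$ and $\av{X(t)^2}=2t\bar t$.

The increments of $X$ over equal time steps are exchangeable. If $X$ is extended periodically, $X(t_0+\cdot)-X(t_0)$ has the same law as $X$ for every $t_0$ \cite{chaumont}. Put $Y=\eta'-\eta$ and $S=\sup_tX(t)$. Since
\be
\sup_t\,[X(t_0)-X(t_0+t)]=\ell+Y(t_0)\ ,
\eq
the right side has the law of $S$. Averaging over $t_0$, and using $\int Y\,dt=0$, we find
\be
\av S=\av\ell\ ,\qquad\av{S^2}=\av{\ell^2}+\frac16\ .
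\label{centre}
\eq
The constant here is
\be
\int_0^1\!dt\,\av{Y(t)^2}=\frac12\int_0^1\!\!\int_0^1\!dt\,dt'\,\av{[X(t)-X(t')]^2}=\frac16\ .
\eq

Moments of $S$ follow from the combinatorial lemma of Spitzer and Bohnenblust \cite{spitzer}. For exchangeable variables $\xi_1,\dots,\xi_n$, it states that the largest partial sum, the empty sum included, has the same law as
\be
\sum_{C}\Big(\sum_{i\in C}\xi_i\Big)^+\ ,
\eq
where $C$ runs over the cycles of an independent uniform random permutation. The mean number of cycles of length $i$ is $1/i$. The mean number of ordered pairs of distinct cycles of lengths $i,j$ is $1/ij$ if $i+j\leq n$, and zero otherwise.

Apply this to the increments of $X$ over steps $1/n$, and let $n\to\infty$ through powers of two. We obtain Kac's formula and its second-order analogue,
\begin{align}
\av S&=\int_0^1\frac{dt}t\,\av{X(t)^+}\ ,\label{kac}\\
\av{S^2}&=\int_0^1\frac{dt}t\,\av{(X(t)^+)^2}+J=\frac12+J\ ,\label{kac2}
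\end{align}
where
\be
J=\iint\limits_{t+t'<1}\frac{dt\,dt'}{tt'}\,\av{X(t)^+\,[X(t+t')-X(t)]^+}\ .
\eq
The maxima converge monotonically. The Riemann sums converge because $\av{(X(t)^+)^2}=t\bar t$, so the integrands of (\ref{kac}) and $J$ are dominated by $t^{-1/2}$ and $(tt')^{-1/2}$.

For $q>0$, we can write $f_t^2=\sum_id_ie^{-\alpha_iq}$ with
\be
\alpha=(2t,1,2\bar t)\ ,\qquad d=\frac{(\bar t^2,-2t\bar t,t^2)}{(\bar t-t)^2}\ .
\eq
These satisfy $\sum d_i=1$ and $\sum d_i\alpha_i=0$. Using
\be
\int_0^\infty\frac{dq}{q^2}\,[1-e^{-\alpha q}-\alpha(1-e^{-q})]=-\alpha\ln\alpha\ ,
\eq
we get
\begin{align}
\av{X(t)^+}&=\frac1\pi\int_0^\infty\frac{dq}{q^2}\,[1-f_t(q)^2]\nonumber\\
&=-\frac{2t\bar t}{\pi}\,\frac{\bar t\ln2t+t\ln2\bar t}{(\bar t-t)^2}\ .
\end{align}
This is symmetric under $t\leftrightarrow\bar t$, so $1/t$ may be replaced by $1/2t\bar t$ in (\ref{kac}). With $y=\bar t-t$,
\begin{align}
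\delta&=\frac1{2\pi}\int_0^1\frac{dy}{y^2}\Big[y\ln\frac{1+y}{1-y}-\ln(1-y^2)\Big]\nonumber\\
&=\frac1{2\pi}\Big[\frac{\pi^2}4+2\ln2\Big]\ ,
\end{align}
which is (\ref{delta}).

\subsection{Mean square excluded length}

Next we show that $J\leq1/4$. For $z\in\mathbb R^2$, put $P_t(z)=p_t(z_1)p_t(z_2)$ and $\xi(z)=z_1-z_2$. Consider a pair of bridges of duration $\tau$. Their increments $z,z'$ over successive intervals $t,t'$ have joint density
\be
(\pi\tau)^2\,P_t(z)\,P_{t'}(z')\,P_{\tau-t-t'}(z+z')\ .
\eq
By scaling, the analogue of $J$ for this pair is $\tau^2J$. Divide by $(\pi\tau)^2$ and integrate against $e^{-\tau}d\tau$. By monotone convergence,
\be
\frac J{\pi^2}=\lim_{\epsilon\downarrow0}\int d^2z\,d^2z'\,\gamma(z)^+\gamma(z')^+\,U(z+z')\ ,
\label{J}
\eq
where
\be
\gamma=\xi\int_\epsilon^\infty\frac{dt}t\,e^{-t}P_t\ ,\qquad U=\int_0^\infty dt\,e^{-t}P_t\ .
\eq
With $h=|q_1|+|q_2|$, the Fourier transforms obey
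\be
\hat U=\frac1{1+h}\ ,\quad|\hat\gamma|=\frac{|{\rm sgn}\,q_1-{\rm sgn}\,q_2|}{1+h}\,e^{-\epsilon(1+h)}\ .
\eq
In particular, $\gamma$ is square integrable. Now $\gamma^+=(|\gamma|+\gamma)/2$, where $\gamma$ is odd and $|\gamma|$ is even. The integral in (\ref{J}) is therefore
\be
\tfrac14\big[(|\gamma|,\hat U|\gamma|)-(\gamma,\hat U\gamma)\big]\ ,
\eq
with $\hat U$ acting as a Fourier multiplier on $L^2(\mathbb R^2)$.

Compare $\hat U$ with the larger multiplier $\hat U_0=1/(1+|q_1+q_2|)$. This is a function of the generator of translations along $(1,1)$, and these translations preserve $\xi$. So $\hat U_0$ commutes with multiplication by ${\rm sgn}\,\xi$. Since $|\gamma|=\gamma\,{\rm sgn}\,\xi$,
\be
(|\gamma|,\hat U|\gamma|)\leq(|\gamma|,\hat U_0|\gamma|)=(\gamma,\hat U_0\gamma)\ .
\eq
The function $\hat\gamma$ is supported in the two quadrants $q_1q_2<0$. In each of them we use $h$ and $m=|q_1+q_2|$ as variables, and find
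\begin{align}
\frac J{\pi^2}&\leq\lim_{\epsilon\downarrow0}\frac14\int\frac{d^2q}{4\pi^2}\,|\hat\gamma|^2\,(\hat U_0-\hat U)\nonumber\\
&=\frac1{2\pi^2}\int_0^\infty\!dm\int_m^\infty\!\frac{dh}{(1+h)^2}\Big[\frac1{1+m}-\frac1{1+h}\Big]\nonumber\\
&=\frac1{4\pi^2}\ .
\end{align}
Together with (\ref{centre}) and (\ref{kac2}), this gives
\be
\av{\ell^2}\leq\frac12+\frac14-\frac16=\frac7{12}\ .
\label{second}
\eq

\subsection{Why $c\neq1/2$}

The lower bound in (\ref{sandwich}) reads $\lambda(s)\geq e^{-s\delta}/\pi s$. At $s=0.2697$,
\be
\pi s\,e^{s\delta}=0.9997\ldots<1\ ,
\eq
so $\lambda>1$ there, and $s_H>0.2697$.

For an upper bound, $\lambda$ cannot exceed the Hilbert-Schmidt norm of (\ref{G0}). Hence $(\pi s\lambda)^2\leq\av{e^{-2s\ell}}$. The function
\be
g(x)=\frac{1-e^{-2sx}}x=\int_0^{2s}dy\,e^{-xy}
\eq
is convex and decreasing. Apply Jensen's inequality with the probability weight $\ell/\delta$, and then use (\ref{second}):
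\be
1-\av{e^{-2s\ell}}=\av{\ell g(\ell)}\geq\delta\,g\Big(\frac{\av{\ell^2}}\delta\Big)\geq\delta\,g\Big(\frac7{12\delta}\Big)\ .
\eq
Therefore
\be
(\pi s\lambda)^2\leq1-\frac{12\delta^2}7\big(1-e^{-7s/6\delta}\big)\ .
\label{upper}
\eq
At $s=0.2736$ the right side is $0.7383\ldots$, while $(\pi s)^2=0.7388\ldots$. So $\lambda<1$ there, and $s_H<0.2736$.

By (\ref{TH}), these two bounds prove (\ref{main2}). They also give
\be
1.351<\frac{T_H}{\sqrt\sigma}<1.362\qquad(\mu=0)\ ,
\eq
whereas the spectrum (\ref{sc}) gives $\sqrt{6/\pi}\approx1.382$. The true number of states thus exceeds the semi-classical one by a factor that grows exponentially with $M$. Since $c(\mu)$ falls continuously to zero, it equals $1/2$ at exactly one mass. Eq.~(\ref{bessel}) places that mass between $0.2\sqrt\sigma$ and $0.75\sqrt\sigma$.

The origin of the discrepancy can be seen by giving each link a weight $\zeta$, so that (\ref{exact}) becomes $\zeta\lambda=1$. Eqs.~(\ref{sandwich}) and (\ref{upper}) then yield
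\be
s_H=\frac\zeta\pi-\delta\,\frac{\zeta^2}{\pi^2}+O(\zeta^3)\ .
\eq
The free fermions of (\ref{sc}) have pressure $\pi^{-1}\int_0^\infty dp\,\ln(1+\zeta e^{-p})$. This has the same expansion, but with $\delta\approx0.613$ replaced by $\pi/4\approx0.785$. The ordering of the $u_j$ excludes less phase space than the Pauli principle does.

\subsection{Scalar insertions}

Ref.~\cite{dalley} reaches the kernel (\ref{kernel}) as the short-wavelength form of the Coulomb interaction between scalar particles \cite{bdk}. One may ask whether keeping that interaction in full restores $c=1/2$ in the massless limit. It does not.

Let $x,x'$ be the momentum fractions at the two ends of a link. The scalar Hamiltonian $H'_k$ replaces $|p_j|\phi$ by
\be
\frac1\pi\,{\rm P}\!\!\int_0^{x+x'}\!\!\frac{\kappa\,dy}{(x-y)^2}[\phi(x,x')-\phi(y,y')]+\frac{\phi(x,x')}{4\sqrt{xx'}}\ ,
\label{scalar}
\eq
where $y'=x+x'-y$ and
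\be
\kappa=\frac{(x+y)(x'+y')}{4\sqrt{xx'yy'}}\geq1\ .
\eq
This is a non-negative quadratic form, and we again take the Friedrichs extension.

Expand the numerator of $\kappa$ in powers of $y-x$. The finite-part integrals of $(y-x)^{-n}(yy')^{-1/2}$ vanish for $n=1,2$, which leaves
\be
\int_0^{x+x'}\!dy\,\frac{\kappa-1}{(x-y)^2}=\frac1x+\frac1{x'}-\frac\pi{4\sqrt{xx'}}\ .
\eq
The diagonal terms therefore cancel between (\ref{kernel}) and (\ref{scalar}). Dropping the index $k$, we have $H'=H-W$, where $W$ is a sum over links of integral operators with the non-negative kernel $(\kappa-1)/\pi(x-y)^2$.

For real test functions, $H'\geq0$ implies
\be
|(\phi,W\phi)|\leq(|\phi|,W|\phi|)\leq(|\phi|,H|\phi|)\leq(\phi,H\phi)\ .
\eq
By Fatou's lemma, $W$ is then given by absolutely convergent integrals on the whole form domain of $H$. That domain is contained in the form domain of $H'$. Applying Jensen's inequality in each eigenstate $\phi_n$ of $H$, with eigenvalue $E_n$, gives
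\be
{\rm Tr}\,e^{-\tau H'}\geq\sum_ne^{-\tau E_n}\,[1+\tau(\phi_n,W\phi_n)]\ .
\eq
Let $\rho_v(u)\geq0$ be the kernel of $e^{-\tau H/2}$ between $u$ and $v$. Completeness gives
\be
\sum_ne^{-\tau E_n}(\phi_n,W\phi_n)=\int_{\Delta_k}dv\,(\rho_v,W\rho_v)\geq0\ .
\eq
Hence ${\rm Tr}\,e^{-\tau H'}\geq{\rm Tr}\,e^{-\tau H}$ in every sector, and the scalar partition function diverges whenever (\ref{Z2}) does. The effective central charge defined by its divergence is at least $c(\mu)$. In particular, it exceeds $0.515$ for all sufficiently small $\mu$.

\section{Discussion}

The longitudinal modes of the two-dimensional Chodos-Thorn string have been counted at every mass. They obey the Hagedorn law (\ref{main1}), at the temperature fixed by (\ref{exact}). For massless insertions, Dalley's value $c=1/2$ is too small by between 3\% and 5\%. For massive insertions, $c$ takes every value between $c(0)$ and zero, so the mass does not become irrelevant in highly excited states. A mass-dependent Hagedorn temperature is also familiar for strings with free massive worldsheet fields \cite{pando}.

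This changes what a comparison with lattice data can show. Suppose, as in ref.~\cite{dalley}, that longitudinal and transverse modes contribute independently in higher dimensions. This is an assumption, and has not been proved here. An excess of $c$ over $D-2$ is then a measurement of $\mu$.

The extrapolated temperatures of ref.~\cite{dalley}, $0.83\sqrt\sigma$ for $D=3$ and $0.63\sqrt\sigma$ for $D=4$, both correspond to an excess near $0.4$. By (\ref{bessel}), $c(\mu)=0.4$ requires $1.0<\mu/\sqrt\sigma<1.4$. Later simulations in $D=3$ found a deconfinement temperature $T_c=0.9026(23)\sqrt\sigma$ at $N_c=\infty$ \cite{liddle}. Since $T_H\geq T_c$, they limit the excess to about $0.18$, which requires $\mu>4\sqrt\sigma$. The later data can thus be accommodated by heavy insertions, although they are incompatible with a universal excess of $1/2$.

Several questions remain open. We have not found a closed form for $c(0)$, nor shown that ${\cal N}(M)\sqrt M\,e^{-M/T_H}$ has a limit. Closed strings have not been treated, and neither have the interactions that change the number of insertions in adjoint gauge theory. For the QCD string, the most useful next step would be to couple the transfer operator (\ref{G}) to transverse oscillations, since that would test the assumption of independence.

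\end{document}
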